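\documentclass[letterpaper,oneside,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,booktabs,enumitem}
\usepackage{algorithm,algpseudocode}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\renewcommand{\Pr}{\mathbb P}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\opnorm}[1]{\lVert #1\rVert_{\mathsf{op}}}
\DeclareMathOperator{\TV}{TV}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\GOE}{GOE}
\DeclareMathOperator{\poly}{poly}
\renewcommand{\paragraph}[1]{\medskip\noindent{\bf #1.}}

\title[Sampling the SK model: a short proof]
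{Square-Root Rates and Duality:\\ A Short Proof of Sampling for the
Sherrington--Kirkpatrick Model at $\beta<1/2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Davies, Lee, Sandhu and Shi that the
Sherrington--Kirkpatrick model can be sampled in polynomial time, with vanishing
total-variation error, at every inverse temperature $\beta<1/2$. The sampler is
Glauber dynamics, and it reaches error $\eps$ in $O(n^2+n\log(1/\eps))$ steps.

The proof studies a second chain, whose flip rates are square roots of
probability ratios. For that chain the contribution of each pair of spins is an
exact square, and one application of Cauchy--Schwarz carries the resulting
estimate over to Glauber dynamics. In under a page this yields the spectral gap
criterion of Guo, Spielman and Zhang for Ising models, in a form valid for every
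Hamiltonian on the hypercube. The only result quoted is the bound on the norm of
a GOE matrix.
\end{abstract}

\maketitle

\section{Introduction}

This paper gives an elementary proof that the Sherrington--Kirkpatrick (SK) model
admits an efficient sampler when $\beta<1/2$. Let $A\sim\GOE(n)$, so that $A$ is
symmetric and its entries on and above the diagonal are independent centered
Gaussians, of variance $2/n$ on the diagonal and $1/n$ above it. At inverse
temperature $\beta>0$ and external field $y\in\R^n$, the Gibbs measure is
\[
  \mu_{\beta A,y}(x)\;\propto\;
  \exp\Big(\tfrac12\ip{x}{\beta Ax}+\ip{y}{x}\Big),
  \qquad x\in\{-1,1\}^n .
\]
The SK measure $\mu_{\beta A}$ is the case $y=0$.

\begin{theorem}[Informal version]\label{t:informal}
Fix $0<\beta<1/2$. With probability $1-O_\beta(1/n)$ over $A$, for every
$\eps\in(0,1)$, Algorithm~\ref{alg:main} samples from $\mu_{\beta A}$ to within
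total-variation distance (TVD) $\eps$ in time $\poly(n,\log(1/\eps))$.
\end{theorem}

Davies, Lee, Sandhu and Shi \cite[Theorems 1.1 and 8.1]{DLSS26a} constructed a
sampler with running time $\poly(n,e^{1/\eps})$ for $\eps>e^{-cn}$, valid with
probability $1-\delta$ for any fixed $\delta>0$ and large $n$.
Theorem~\ref{t:informal} contains that sampling guarantee in full. It uses a
different algorithm, and we make no claim about theirs.

\subsection{Spin glass models and sampling}
Each SK spin feels $n-1$ couplings of size about $n^{-1/2}$. Their absolute values
sum to order $\sqrt n$, so a proof of rapid mixing must use cancellation between
signs. Their squares sum to about $\beta^2$, so second-order terms in an expansion
in the couplings cannot be discarded either. The argument below avoids expanding.

\subsection{Sampling strategy}
We run Glauber dynamics and bound its spectral gap. It suffices to write every
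mean-zero function $g$ as
\begin{equation}\label{e:goal}
  g=\sum_{i=1}^n u_i,\qquad
  \E[u_i\mid (x_k)_{k\neq i}]=0,\qquad
  \sum_{i=1}^n\E u_i^2\le C\,\E g^2 ,
\end{equation}
because Cauchy--Schwarz then gives a gap of at least $1/(Cn)$. Any decomposition
will do. We take the one supplied by the Poisson equation of the continuous-time
chain that moves from $x$ to a neighbor $x'$ at rate
$\frac12\sqrt{\mu(x')/\mu(x)}$. This auxiliary chain is never simulated.

\subsection{Technical challenges and contributions}
Two observations make up the proof.

\paragraph{An exact two-spin inequality (Lemma~\ref{l:two-spin})}
The rates at sites $i$ and $j$ cancel every term of the Hamiltonian involving
those sites, except that the coupling between them is cancelled twice. Restoring
it leaves a weight that ignores both spins, and the cross term becomes a square.
There is no remainder, and the couplings need not be small.

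\paragraph{Changing chains by duality (Theorem~\ref{t:gap})}
The auxiliary rates are not bounded uniformly in $n$, so comparing Dirichlet forms
would lose a large factor. Passing through \eqref{e:goal} loses nothing.

\subsection{Prior work}
Table~\ref{tab:prior} lists the results nearest to ours.

\paragraph{Functional inequalities and fast mixing}
Following Bauerschmidt and Bodineau \cite{BB19}, rapid mixing of Glauber dynamics
was proved for $\beta<1/4$ \cite{EKZ22,AJK22} and then up to
$\beta\approx0.295$ \cite{AKV24}. Wang \cite{Wan26} reached $\beta<1/2$, with the
optimal $O(n\log(n/\eps))$ steps. Independently, Boban, Li and Oveis Gharan
\cite{BLO26} went slightly past $1/2$. Both papers apply the Bochner method to
Glauber dynamics itself. This leads to a perturbative two-spin estimate whose
second-order and higher terms must be controlled. Our proof has their outline, a
two-spin inequality summed over pairs, without the perturbative analysis. The
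multiplier $1+x_ix_j\tanh(\beta A_{ij})$ that we use already appears in the
warm-up of \cite{BLO26}, for two spins in zero field. Square-root rates make that
calculation exact in every field.

For Ising models, the inequality of Theorem~\ref{t:gap} is due to Guo, Spielman
and Zhang \cite[Theorem 3]{GSZ26}. It was announced in \cite{Wan26}, where it is
credited to Guo and Zhang and its proof is described as entirely different from
Wang's. We have seen the statement in \cite{GSZ26} but not its proof, so the
comparison of proofs above is with \cite{Wan26,BLO26} only. What we offer is the
argument of \S\ref{s:gap}, which also covers Hamiltonians that are not quadratic.

\paragraph{Algorithmic stochastic localization and annealing}
Sampling in Wasserstein distance for $\beta<1$ is due to \cite{EMS22,Cel24}. The
TVD guarantee of \cite{DLSS26a} combines stochastic localization, cavity
estimates, free probability, rejection sampling and entropy contraction on Hamming
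balls; see also \cite{DLSS26b}. Recent preprints cover all $\beta<1$ in TVD
\cite{LSS26,DHMR26,HLY26}, and \cite{Ope26} reports a spectral gap in that range.
We do not improve on these ranges, or on Wang's mixing time.

\paragraph{Bochner identities and duality}
The identity in Lemma~\ref{l:two-spin}(b) is an instance of the discrete Bochner
identity of Boudou, Caputo, Dai Pra and Posta \cite[Lemma 2.1]{BCDP06}, who also
use square-root rates, for Kawasaki dynamics. Bounding a variance by solving a
Poisson equation and applying Cauchy--Schwarz is H\"ormander's $L^2$ method
\cite{Hor65}, familiar from proofs of the Brascamp--Lieb inequality. Chen and Wang
\cite{CW26} use it in a discrete setting.

\begin{table}[ht]
\centering\small
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{@{}llll@{}}
\toprule
Work & Method & Guarantee & Regime ($\beta<\cdots$)\\
\midrule
\cite{AKV24} & localization, trickle-down & Glauber mixing & $\approx0.295$\\
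\cite{DLSS26a} & localization, rejection sampling
  & time $\poly(n,e^{1/\eps})$ & $1/2$\\
\cite{Wan26} & Bochner, two-spin expansion & optimal Glauber mixing & $1/2$\\
\cite{BLO26} & Bochner, two-spin expansion & Glauber gap $\Omega(1/n)$
  & $1/2+5\cdot10^{-5}$\\
\cite{GSZ26} & spectral criterion for Ising models & Glauber gap $\Omega(1/n)$
  & $1/2$\\
\midrule
\textbf{This paper} & square-root rates, duality & Glauber gap $\Omega(1/n)$
  & $1/2$\\
\bottomrule
\end{tabular}
\vspace{2mm}
\caption{Some total-variation guarantees for the SK model.}
\label{tab:prior}
\end{table}

\subsection{Organization of paper}
The algorithm and the two properties it needs are stated in \S\ref{s:alg}. The
deterministic gap bound is proved in \S\ref{s:gap} and applied to the SK model in
\S\ref{s:goe}. The main theorem follows in \S\ref{s:main}.

\subsection{Notation}
For a positive weight $w$ on $\{-1,1\}^n$, put
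$\ip{f}{g}_w=\sum_xw(x)f(x)g(x)$ and $\norm{f}_w^2=\ip{f}{f}_w$. Let
$x^{\oplus i}$ be $x$ with spin $i$ flipped, and let
\[
  \Delta_if(x)=\tfrac12\big(f(x)-f(x^{\oplus i})\big)
\]
be the part of $f$ that is odd in $x_i$. The $\Delta_i$ are commuting projections,
and $(I-\Delta_i)f$ does not depend on $x_i$. The operator and Frobenius norms of
a matrix are $\opnorm{\cdot}$ and $\norm{\cdot}_F$.

\section{Glauber dynamics and sampling}\label{s:alg}

Let $\mu$ be a probability measure of full support on $\{-1,1\}^n$. The
conditional expectation $P_if=\E_\mu[f\mid(x_k)_{k\ne i}]$ is an orthogonal
projection in $L^2(\mu)$. Glauber dynamics has transition operator
$P=\frac1n\sum_iP_i$. Thus $P$ is self-adjoint and positive semidefinite, and
\begin{equation}\label{e:dirichlet}
  \ip{g}{(I-P)g}_\mu=\frac1n\sum_{i=1}^n\norm{g-P_ig}_\mu^2 .
\end{equation}

\subsection{Algorithm}
For $\mu=\mu_{\beta A,y}$ the chain is as follows, with $\sign(0)=1$.

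\begin{algorithm}[ht]
\caption{Glauber dynamics, with input $A$, $\beta$, $y$ and a number of steps $K$}
\label{alg:main}
\begin{algorithmic}[1]
\State Set $x=\sign(y)$.
\For{$k=1,\dots,K$}
  \State Choose $i\in\{1,\dots,n\}$ uniformly at random.
  \State Set $x_i=1$ with probability
  $\frac12+\frac12\tanh\big(y_i+\beta\sum_{j\ne i}A_{ij}x_j\big)$, and $x_i=-1$
  otherwise.
\EndFor
\State Output $x$.
\end{algorithmic}
\end{algorithm}

\subsection{Desiderata}
Set $\gamma=(1-2\beta)/2$. We need two properties to hold with high probability
over $A$.
\begin{enumerate}[label=(d\arabic*),itemsep=0.3em]
\item\label{d:norm} \textbf{(Bounded energy)} $\beta\opnorm{A}\le1$.
\item\label{d:gap} \textbf{(Spectral gap)} For every $y$, with
$\mu=\mu_{\beta A,y}$, every $g$ with $\E_\mu g=0$ satisfies
\[
  \ip{g}{(I-P)g}_\mu\ge\frac\gamma n\norm{g}_\mu^2 .
\]
\end{enumerate}

\section{A spectral gap from square-root rates}\label{s:gap}

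In this section $H:\{-1,1\}^n\to\R$ is any function and $\mu=e^H/Z$ is its Gibbs
measure. Write $H_i=\Delta_iH$ and $H_{ij}=\Delta_i\Delta_jH$. Let $T(x)$ be the
symmetric matrix with zero diagonal and
\[
  T_{ij}(x)=\tanh H_{ij}(x),\qquad i\neq j .
\]

\begin{theorem}[Spectral gap criterion]\label{t:gap}
Let $\kappa>0$, and suppose that $\lambda_{\max}(T(x))\le1-\kappa$ for all $x$.
Then every $g$ with $\E_\mu g=0$ satisfies
\[
  \kappa\norm{g}_\mu^2\le\sum_{i=1}^n\norm{g-P_ig}_\mu^2 .
\]
\end{theorem}

The pieces $u_i$ in \eqref{e:goal} will have the following form. Note that
$e^{-H_i(x)}=\sqrt{\mu(x^{\oplus i})/\mu(x)}$.

\begin{lemma}[One-spin and two-spin identities]\label{l:two-spin}
Let $f:\{-1,1\}^n\to\R$ and $u_i=e^{-H_i}\Delta_if$.
\begin{enumerate}[label=\textup{(\alph*)}]
\item If $h$ does not depend on $x_i$, then $\ip{u_i}{h}_\mu=0$.
\item If $i\ne j$, then $\E_\mu[(1+T_{ij})\,u_iu_j]\ge0$.
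\end{enumerate}
\end{lemma}

\begin{proof}
(a) The function $\mu u_ih=Z^{-1}e^{(I-\Delta_i)H}\,h\,\Delta_if$ is odd in $x_i$,
so it sums to zero.

(b) Since $1+\tanh s=e^s/\cosh s$,
\[
  w:=\mu\,(1+T_{ij})\,e^{-H_i-H_j}
  =\frac{e^{H-H_i-H_j+H_{ij}}}{Z\cosh H_{ij}}
  =\frac{e^{(I-\Delta_i)(I-\Delta_j)H}}{Z\cosh H_{ij}} .
\]
The numerator depends on neither $x_i$ nor $x_j$. The same is true of the
denominator, because flipping either spin only changes the sign of $H_{ij}$.
Both flips therefore preserve the positive weight $w$, so the commuting
projections $\Delta_i$ and $\Delta_j$ are self-adjoint for $\ip{\cdot}{\cdot}_w$.
Hence
\[
  \E_\mu[(1+T_{ij})\,u_iu_j]=\ip{\Delta_if}{\Delta_jf}_w
  =\norm{\Delta_i\Delta_jf}_w^2\ge0 .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:gap}]
Define the linear map $Lf=\sum_ie^{-H_i}\Delta_if=\sum_iu_i$. By
Lemma~\ref{l:two-spin}(b) and the hypothesis on $T$,
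\begin{equation}\label{e:key}
  \norm{Lf}_\mu^2
  =\E_\mu\Big[\sum_iu_i^2+\sum_{i\ne j}u_iu_j\Big]
  \ge\E_\mu\Big[\sum_iu_i^2-\sum_{i\ne j}T_{ij}u_iu_j\Big]
  \ge\kappa\sum_i\norm{u_i}_\mu^2 .
\end{equation}
In particular, $Lf=0$ forces $\Delta_if=0$ for all $i$, so the kernel of $L$
consists of the constants and $L$ has rank $2^n-1$. Every $Lf$ has mean zero, by
Lemma~\ref{l:two-spin}(a) with $h=1$. So the range of $L$ is the whole space of
mean-zero functions.

Given $g$ of mean zero, choose $f$ with $Lf=g$. Using Lemma~\ref{l:two-spin}(a)
with $h=P_ig$, then Cauchy--Schwarz and \eqref{e:key},
\[
  \norm{g}_\mu^2=\sum_i\ip{u_i}{g}_\mu=\sum_i\ip{u_i}{g-P_ig}_\mu
  \le\frac{\norm{g}_\mu}{\sqrt\kappa}\,
  \Big(\sum_i\norm{g-P_ig}_\mu^2\Big)^{1/2}.
\]
Rearranging gives the claim.
\end{proof}

\begin{remark}
The constant is sharp: for $n=2$ and $H=Jx_1x_2$ with $J\ge0$, equality holds with
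$g=x_1+x_2$ and $\kappa=1-\tanh J$.
\end{remark}

\begin{remark}
Although not needed below, the theorem also applies to higher-order interactions.
Let $M(x)$ have zero diagonal and off-diagonal entries $H_{ij}(x)$, and let
$b=\max_x\opnorm{M(x)}$. Each row of $M(x)$ has Euclidean norm at most $b$. As
$|\tanh s-s|\le|s|^3/3$, each row of $T(x)-M(x)$ has absolute sum at most $b^3/3$.
So the gap is at least $(1-b-b^3/3)/n$, which is positive for $b\le4/5$. For $b$
below a small absolute constant, a gap of this order was proved in \cite{AJK24}.
\end{remark}

\section{The high-probability event}\label{s:goe}

We quote one standard fact about random matrices.

\begin{theorem}[{Norm of a GOE matrix, \cite[Theorem II.11]{DS01}}]\label{t:goe}
If $A\sim\GOE(n)$ and $t>0$, then $\Pr(\opnorm{A}>2+t)\le2e^{-nt^2/4}$.
\end{theorem}

\begin{lemma}[The desiderata hold]\label{l:desiderata}
Let $0<\beta<1/2$. With probability at least $1-100/(\gamma^4n)$ over $A$, both
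\ref{d:norm} and \ref{d:gap} hold.
\end{lemma}

\begin{proof}
Split $\beta A=J+D$ into its off-diagonal and diagonal parts, and let
$\Theta=(\tanh J_{ij})_{i,j}$. For $H(x)=\frac12\ip{x}{\beta Ax}+\ip{y}{x}$ and
$i\ne j$ we have $H_{ij}(x)=J_{ij}x_ix_j$. Hence
$T(x)=\diag(x)\,\Theta\,\diag(x)$, and for all $x$ and $y$,
\begin{equation}\label{e:three}
  \lambda_{\max}(T(x))=\lambda_{\max}(\Theta)
  \le\beta\opnorm{A}+\norm{\Theta-J}_F+\opnorm{D}.
\end{equation}
By $|\tanh s-s|\le|s|^3/3$ and $\beta<1/2$,
\[
  \E\norm{\Theta-J}_F^2\le\frac{n^2}{9}\cdot\frac{15\beta^6}{n^3}\le\frac1n,
  \qquad
  \E\opnorm{D}^4\le\sum_i\E D_{ii}^4=\frac{12\beta^4}{n}\le\frac1n .
\]
Markov's inequality and Theorem~\ref{t:goe} now show that
\[
  \norm{\Theta-J}_F\le\frac\gamma3,\qquad
  \opnorm{D}\le\frac\gamma3,\qquad
  \beta\opnorm{A}\le2\beta+\frac\gamma3
\]
all hold, except with probability at most
$\frac{9}{\gamma^2n}+\frac{81}{\gamma^4n}+2e^{-n\gamma^2/9}
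\le\frac{100}{\gamma^4n}$. The last of the three bounds gives \ref{d:norm}.
Together they bound \eqref{e:three} by $2\beta+\gamma=1-\gamma$, so
Theorem~\ref{t:gap} with $\kappa=\gamma$ and \eqref{e:dirichlet} give \ref{d:gap}.
\end{proof}

\section{Proof of main theorem}\label{s:main}

Here is the precise form of Theorem~\ref{t:informal}.

\begin{theorem}\label{t:formal}
Let $0<\beta<1/2$ and $\gamma=(1-2\beta)/2$. With probability at least
$1-100/(\gamma^4n)$ over $A\sim\GOE(n)$, the following holds for all $y\in\R^n$
and all $\eps\in(0,1)$. When run for
\[
  K=\big\lceil\gamma^{-1}n\,\big(n+\log(1/\eps)\big)\big\rceil
\]
steps, each costing $O(n)$ arithmetic operations, Algorithm~\ref{alg:main} has an
output law $\hat\mu$ with $\TV(\hat\mu,\mu_{\beta A,y})\le\eps$. In particular,
taking $y=0$ and $\eps=e^{-n}$, the SK measure is sampled with TVD error $o_n(1)$
in $O_\beta(n^3)$ operations.
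\end{theorem}

\begin{proof}
Work on the event of Lemma~\ref{l:desiderata}, and write $\mu=\mu_{\beta A,y}$.
The starting point $x^0=\sign(y)$ maximizes $\ip{y}{x}$. So \ref{d:norm} gives
$\mu(x)\le e^n\mu(x^0)$ for all $x$, and summing over $x$ gives
$1/\mu(x^0)\le(2e)^n\le e^{2n}$. The initial density
$\rho=\mathbf 1_{\{x^0\}}/\mu(x^0)$ therefore satisfies
$\norm{\rho-1}_\mu\le e^n$.

Since $P$ is self-adjoint, $\hat\mu$ has density $P^K\rho$ with respect to $\mu$.
By \ref{d:gap}, the eigenvalues of $P$ on mean-zero functions lie in
$[0,1-\gamma/n]$. Hence
\[
  \TV(\hat\mu,\mu)=\tfrac12\E_\mu\big|P^K(\rho-1)\big|
  \le\tfrac12\big\lVert P^K(\rho-1)\big\rVert_\mu
  \le\tfrac12e^{-\gamma K/n}e^n\le\frac\eps2 .
\]

The other half of the error allows for finite precision. If each step is
implemented with TVD error at most $\eps/(2K)$, a step-by-step coupling changes the
output law by at most $\eps/2$. As $\tanh$ is $1$-Lipschitz, $O(\log(nK/\eps))$
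bits after the binary point suffice for this.
\end{proof}

\end{document}
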